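# Exponentially convergent 3D–1D methods for vessel networks, uniformly in the radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose and analyze a Galerkin method for diffusion in a 3D domain containing a branching network of thin vessels with semi-permeable walls. As in 3D–1D methods, the ambient mesh ignores the vessels and the remaining unknowns are attached to the centerlines and their vertices. The method nevertheless converges to the solution of the full 3D–3D problem, so it has no modelling error. For geometry and data of Gevrey class $\sigma$, the contribution of the vessels to the energy error is reduced by a factor $\delta$ with $O(\log^{3\sigma+2}(1/\delta))$ unknowns per vessel. Neither this count nor the constants depend on the radius, the wall permeability, the diffusivity contrast or the number of vessels. The proof rests on two regularity results that are uniform in these parameters: Gevrey regularity along the vessels, and algebraic decay of the energy at bifurcations.

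## 1. Introduction

Oxygen delivery in tissue, solute clearance in the brain and flow around wells all involve exchange between a 3D medium and a network of tubes whose radius $\epsilon$ is far smaller than their length. A shape-regular mesh that resolves the tubes needs at least of order $1/\epsilon$ elements for each of them. The usual remedy is to replace the equation in each tube by an equation on its centerline [1, 2].

Such a computation commits two errors. The first is the modelling error, which mesh refinement cannot reduce. It is bounded in terms of $\epsilon$ in [2, 3, 4], and in [5] for a Darcy–Stokes model of a single vessel. The second is the discretization error, which is large because the reduced solution is rough near the wall. Masri, Kuchta and Riviere [6] proved that discontinuous Galerkin methods for one vessel converge in energy with order almost $h^{1/2}$. For degree $k$ they obtain order almost $h^k$ on graded meshes whose elements at the wall have diameter $h^{2k}$. These meshes have at least of order $h^{-4k}$ elements, so in terms of the number $N$ of unknowns the bound is no better than $N^{-1/4}$. The dependence on $\epsilon$ is not tracked, and the error analysis for networks is left open. Later work treats diffusion on networks without a surrounding medium [7] and 3D–1D transport with sufficiently regular solutions [8].

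Singularity removal [9], distributed sources [10] and extended finite elements [11] improve the accuracy on coarse meshes, but they still approximate a reduced model. Two works that go beyond the reduced model are closest to ours. Heltai and Zunino [12] impose the wall condition on a growing number of Fourier modes and analyze the resulting reduction error, with standard finite elements in the bulk. Malhotra and Barnett [13] give a boundary integral scheme for closed fibers whose cost does not depend on the aspect ratio, and demonstrate its convergence numerically. Methods that are robust in a small geometric parameter are also known for a small planar hole [14] and for nearly touching inclusions [15].

The question behind these works is whether the fully resolved problem on a branching network can be approximated to any accuracy with a number of unknowns that does not see the radius. To our knowledge no such theorem is available. Our contributions are as follows.

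- We construct a method for networks with bifurcations whose error with respect to the 3D–3D solution decays exponentially, uniformly in the radius, the permeability, the contrast and the number of vessels. The ambient mesh only has to approximate the solution far from the vessels. The main result is Theorem 4.3.
- In a box, this gives the optimal rate $N^{-k/3}$ for ambient elements of any fixed degree $k$, and the rate $\exp(-bN^{1/(3\sigma+2)})$ for increasing degree; see Corollary 4.4.
- We prove that the energy in a ball around a bifurcation decays like a power of its radius, with an exponent independent of all physical parameters; see Lemma 4.8. As a result, a junction can be represented by three functions until the requested accuracy reaches a power of $\epsilon$.
- We extend the estimate to prescribed inflows and to geometries with several length scales; see Section 5.

Several tools are classical. Local spaces, including harmonic ones, are glued by the partition of unity method [16]. Products of 1D polynomials and cross-section profiles come from hierarchical dimension reduction [17], and geometric refinement from $hp$ methods [18]. Our regularity proofs adapt the nested domain argument of [19], its anisotropic use in [20], and the hole-filling technique of [21].

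Sections 2 and 3 present the model and the method. Section 4 contains the error analysis, Section 5 the extensions, and Section 6 the conclusions.

## 2. Model problem

### 2.1. Notation

We write $B(x,t)$ for an open ball in $\mathbb R^3$ and $D_t$ for the open disc of radius $t$ about the origin of $\mathbb R^2\simeq\mathbb C$. Three *structural constants* $\sigma>1$, $K\ge1$ and $c_0\in(0,1/4]$ are fixed throughout. The constants hidden in $\lesssim$ and $\approx$, and the generic positive constants $C,H,b$, depend only on them.

A smooth function $g$ is *Gevrey with amplitude $F$* if
$$|\partial^\alpha g|\le F\,H^{|\alpha|}(|\alpha|!)^\sigma\quad\text{for all }\alpha .$$
It is *Gevrey* if $F\lesssim1$. If the bound is required only for $|\alpha|\ge1$, we add *modulo constants*. In assumptions (A1)–(A5) below, $H$ and all unspecified amplitudes equal $K$. Gevrey bounds are preserved, with control of the constants, under products, compositions, and reciprocals and square roots of functions bounded below [22].

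A *chart of size* $d\le1$ is a diffeomorphism $\Psi$ from a reference domain onto a subset of $\Omega$ such that the matrix $d^{-1}D\Psi$ and its inverse are Gevrey.

### 2.2. The vessel network

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain. The vessels occupy an open set $\Omega_1\Subset\Omega$ with wall $\Gamma=\partial\Omega_1$, and the tissue is $\Omega_2=\Omega\setminus\overline{\Omega_1}$. The unit of length is a typical vessel length, so $\Omega$ may be arbitrarily large. The radius parameter satisfies $0<\epsilon\le\epsilon_0$, where $\epsilon_0$ depends only on the structural constants.

**(A1) Centerlines.** The set $\Lambda\subset\Omega$ is a finite graph with vertices $\mathcal V$ and edges $\mathcal E$, without isolated vertices. Each edge $\mathsf e$ is a unit speed curve $\lambda_{\mathsf e}:[0,\ell_{\mathsf e}]\to\Omega$, with $c_0\le\ell_{\mathsf e}\le1/c_0$ and $\lambda_{\mathsf e}'$ Gevrey. Distinct vertices are at distance at least $c_0$, and $\operatorname{dist}(\Lambda,\partial\Omega)\ge c_0$. Moreover,
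$$|\lambda_{\mathsf e}(s)-\lambda_{\mathsf e}(s')|\ge c_0|s-s'|,\qquad \operatorname{dist}(\lambda_{\mathsf e}(s),\mathsf e')\ge c_0\min\{s,\ell_{\mathsf e}-s\}\quad(\mathsf e'\ne\mathsf e).$$

**(A2) Tubes.** Each edge carries a Gevrey orthonormal frame $n_1,n_2$ normal to $\lambda'_{\mathsf e}$ and a Gevrey function $R_{\mathsf e}$ with values in $[c_0,1]$. Set
$$\Phi_{\mathsf e}(s,y)=\lambda_{\mathsf e}(s)+R_{\mathsf e}(s)\big(y_1n_1(s)+y_2n_2(s)\big).$$
Outside the balls $B(\mathsf v,\epsilon/c_0)$, $\mathsf v\in\mathcal V$, the set $\Omega_1$ coincides with the union of the tubes $\Phi_{\mathsf e}((0,\ell_{\mathsf e})\times D_\epsilon)$.

**(A3) Wall.** For every $x\in\Gamma$ there is a chart $\Psi:(-2,2)^3\to\Omega$ of size $c_0\epsilon$, with $\Psi(0)=x$, that maps $\{z_3<0\}$ into $\Omega_1$ and $\{z_3>0\}$ into $\Omega_2$.

**(A4) Junctions.** Each set $\mathcal J_{\mathsf v}=\Omega_1\cap B(\mathsf v,3\epsilon/c_0)$ satisfies the Poincaré inequality $\inf_{c\in\mathbb R}\|v-c\|_{L^2(\mathcal J_{\mathsf v})}\le K\epsilon\|\nabla v\|_{L^2(\mathcal J_{\mathsf v})}$.

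Thus the vessels may be curved and tapered, and the graph may contain cycles. Junctions and end caps have arbitrary connected shapes that are smooth at the scale $\epsilon$. We take $\sigma>1$ so that circular tubes can be blended into such shapes.

We write $\Lambda_t=\{x:\operatorname{dist}(x,\Lambda)<t\}$. By (A1), the degree of the vertices is bounded, and a vertex is at distance at least $c_0^2/2$ from every edge that does not end at it. By (A2), $\overline{\Omega_1}$ lies within distance $\epsilon/c_0$ of $\Lambda$.

### 2.3. The 3D–3D model

Let $\kappa_1>0$ be the diffusivity in the vessels, let $\kappa_2=1$, and let $\xi>0$ be the wall permeability. No relation between $\kappa_1$, $\xi$ and $\epsilon$ is assumed. We write $v_i=v|_{\Omega_i}$ and $[v]=v_1-v_2$ on $\Gamma$, and we regard $\kappa$ and $f$ as piecewise defined functions. With $n$ pointing out of $\Omega_1$, the problem is
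$$-\kappa_i\Delta u_i=f_i\ \text{ in }\Omega_i,\qquad \kappa_1\partial_nu_1=\partial_nu_2=-\xi[u]\ \text{ on }\Gamma,\qquad u_2=0\ \text{ on }\partial\Omega. \tag{2.1}$$
The 3D–1D system of [2, 6] is obtained from (2.1) by averaging over cross-sections.

Let $V$ be the space of functions in $H^1(\Omega_1\cup\Omega_2)$ that vanish on $\partial\Omega$. The weak solution $u\in V$ satisfies
$$\mathcal A(u,v):=\int_{\Omega_1\cup\Omega_2}\kappa\nabla u\cdot\nabla v+\xi\int_\Gamma[u][v]=\int_\Omega fv\qquad\forall v\in V. \tag{2.2}$$
The energy of $v$ in a set $O$ and the energy norm are
$$E_O(v)=\int_{O\setminus\Gamma}\kappa|\nabla v|^2+\xi\int_{O\cap\Gamma}[v]^2,\qquad \|v\|_E^2=E_\Omega(v).$$

**(A5) Data.** Each $f_i$ is the restriction to $\Omega_i$ of a function on $\mathbb R^3$ that is Gevrey with amplitude $F_i$.

Let $\mu_i$ be the best constant in $\|v\|_{L^2(\Omega_i)}\le\mu_i\|v\|_E$ on $V$. Testing (2.2) with $u$ gives the usual a priori bound
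$$\|u\|_E\le\mathcal F:=\mu_1F_1|\Omega_1|^{1/2}+\mu_2F_2|\Omega_2|^{1/2}. \tag{2.3}$$
Errors will be measured relative to $\mathcal F$. For fixed parameters, elliptic regularity shows that $u$ is smooth up to $\Gamma$ from both sides. We use this only to justify differentiation.

**Remark 2.1 (Size of $\mathcal F$).** This remark is not used below. Fix $\Omega$ and the graph, and suppose that (A4) also holds for the tissue. Standard extension and trace inequalities then give
$$\mu_2\approx1,\qquad \mu_1^2\approx\epsilon^2/\kappa_1+\epsilon/\xi+\epsilon^2|\log\epsilon|,$$
with constants that also depend on $\Omega$ and the graph. The three terms in $\mu_1^2$ are attained by nonnegative test functions: a bubble in a tube, the indicator of $\Omega_1$, and a logarithmic cutoff. Hence $\|u\|_E\approx\mathcal F$ whenever $f_i\approx F_i$.

## 3. Galerkin formulation

Fix an integer $L\ge1$, called the level, and set $p=\lceil L^\sigma\rceil$.

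### 3.1. Patches and local spaces

A patch of size $d$ is a pair of sets $\omega=\Psi(Z_0)\subset\omega^*=\Psi(Z)$, where $\Psi$ is a chart of size $d$ of one of the following two kinds.

*Box patches.* Here $Z_0=(-1,1)^3$ and $Z=(-2,2)^3$. Either $\omega^*$ lies in one of the sets $\Omega_i$, or $\Psi$ flattens the wall as in (A3). In the second case we speak of a *wall patch*. The local space consists of the functions $v$ such that $v\circ\Psi$ is a polynomial of degree $p$ in each variable, separately on each side of the wall.

*Tube patches.* Here $I=(-1,1)$, $Z_0=I\times D_1$, $Z=(-4,4)\times D_4$, and
$$\Psi(\tau,y)=\Phi_{\mathsf e}(s_0+d\,\tau,\;d\,y).$$
We require that $a:=\epsilon/d\le1/2$ and $\Psi^{-1}(\Omega_1)=\{|y|<a\}$. The ratio $a$ may be arbitrarily small.

Let $r_*$ be the smallest of the numbers $1,2^{-1},\dots,2^{-L}$ that is at least $2a$. The radial mesh is
$$0<a<r_*<2r_*<4r_*<\dots<1 .$$
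If $r_*\ge4a$, then necessarily $r_*=2^{-L}$, and we call $(a,r_*)$ the *long element*. The cross-section space $W$ consists of the real functions
$$w(re^{i\theta})=\sum_{|m|\le p}w_m(r)e^{im\theta}$$
with the following properties.

- On the long element, if there is one, $w$ is harmonic. That is, $w_0\in\operatorname{span}\{1,\log r\}$ and $w_m\in\operatorname{span}\{r^m,r^{-m}\}$ for $m\neq0$.
- On every other element, each $w_m$ is a polynomial of degree $p$.
- Each $w_m$ is continuous except at $r=a$, and $w_m(0)=0$ for $m\ne0$.

The local space consists of the functions $v$ with $v\circ\Psi\in\mathbb P_p(I)\otimes W$. Its unknowns are 1D polynomials on the centerline, one for each profile in a basis of $W$. There are at most $L+2$ radial elements, so the local dimension is $\lesssim Lp^3$ for every $a$.

*Cores.* The core at a vertex $\mathsf v$ is the ball $B(\mathsf v,T)$ with $T=c_12^{-L}$. Cores are used only if $T\ge M\epsilon$. The small constant $c_1\le c_0/4$ and the large constant $M$ depend only on the structural constants and are fixed in Lemma 4.7. The local space is
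$$\mathbb V_{\mathsf v}=\operatorname{span}\{1_{\Omega_1},\ 1_{\Omega_2},\ 1_{\Omega_2}\log r_\Lambda\},\qquad r_\Lambda(x)=\max\{\operatorname{dist}(x,\Lambda),\epsilon/c_0\}.$$

### 3.2. The partition of unity

The size of a patch is governed by the distance to the vertices, not by the distance to the wall. Define the 1-Lipschitz function
$$\rho(x)=\min\{c_0,\max\{\epsilon,\operatorname{dist}(x,\mathcal V)\}\}.$$

**Lemma 3.1.** There is $\eta\approx1$ such that every $x\in\Lambda_{c_0/2}$ has a patch of size $d\approx\rho(x)$ with $B(x,\eta\rho(x))\subset\omega$ and $\omega^*\subset B(x,\rho(x)/2)$.

*Proof.* Let $x_0=\lambda_{\mathsf e}(s_0)$ and $d=\eta_1\rho(x_0)$, with $\eta_1$ small. Suppose $\rho(x_0)\ge M_0\epsilon$, with $M_0$ large depending on $\eta_1$. Then $\min\{s_0,\ell_{\mathsf e}-s_0\}\ge\rho(x_0)$. On the corresponding cylinder, $D\Phi_{\mathsf e}$ is $O(d)$-close to a uniformly invertible matrix, so $\Psi$ is a chart. By (A1), its image avoids the junction balls, the other tubes and the remote parts of the same tube. Hence it defines a tube patch.

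Choose $\eta_2\ll\eta_1$, and then $M_1\ge\max\{2M_0,2/(c_0\eta_2)\}$. There are three cases.

1. If $\rho(x)\ge M_1\epsilon$ and $\operatorname{dist}(x,\Lambda)\le\eta_2\rho(x)$, use the tube patch at a nearest point of $\Lambda$.
2. If $\rho(x)\ge M_1\epsilon$ and $\operatorname{dist}(x,\Lambda)>\eta_2\rho(x)$, then $\operatorname{dist}(x,\Omega_1)\gtrsim\rho(x)$. Use a small cube.
3. If $\rho(x)<M_1\epsilon$, then $\rho(x)\approx\epsilon$. Use a suitably restricted chart from (A3) when $x$ is within a small multiple of $\epsilon$ of $\Gamma$, and a small cube otherwise. ∎

Take a maximal family of points $x_j\in\Lambda_{c_0/2}$ for which the balls $B(x_j,\eta\rho(x_j)/8)$ are disjoint. Let $\omega_j\subset\omega_j^*$, $d_j$ and $\mathbb V_j$ denote their patches, sizes and local spaces. The balls $B(x_j,\eta\rho(x_j)/2)$ cover $\Lambda_{c_0/2}$, and the sets $\omega_j^*$ have bounded overlap by a volume count. Hence there are Lipschitz functions $0\le\tilde\chi_j\le1$, supported in $B(x_j,\eta\rho(x_j))$, with sum $1$ on $\Lambda_{c_0/2}$ and $|\nabla\tilde\chi_j|\lesssim1/d_j$.

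We use two further kinds of Lipschitz cutoffs with values in $[0,1]$.

- The function $\chi_\infty$ vanishes on $\Lambda_{c_0/4}$, equals $1$ outside $\Lambda_{c_0/2}$, and has $|\nabla\chi_\infty|\lesssim1$.
- The function $\chi_{\mathsf v}$ equals $1$ on $B(\mathsf v,T/2)$, vanishes outside $B(\mathsf v,T)$, and has $|\nabla\chi_{\mathsf v}|\le 2/T$. If cores are not used, $\chi_{\mathsf v}=0$.

Set
$$\chi_j=\Big(1-\chi_\infty-\sum_{\mathsf v}\chi_{\mathsf v}\Big)\tilde\chi_j,$$
and discard the indices with $\chi_j=0$. Then $\chi_\infty$, the $\chi_{\mathsf v}$ and the $\chi_j$ form a partition of unity on $\Omega$, and $|\nabla\chi_j|\lesssim1/d_j$.

The retained points satisfy $\rho(x_j)\gtrsim\max\{T,\epsilon\}$. Each dyadic range of values of $\rho$ contains $\lesssim|\mathcal E|$ of them. The number of patches is therefore $\lesssim|\mathcal E|\min\{L,|\log\epsilon|\}$.

### 3.3. The numerical method

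Let $V_h\subset H^1_0(\Omega)$ be any finite element space. Its mesh need not be related to the network. Define
$$V_{h,L}=\chi_\infty V_h+\sum_j\chi_j\mathbb V_j+\sum_{\mathsf v\in\mathcal V}\chi_{\mathsf v}\mathbb V_{\mathsf v}\subset V .$$
The method reads: find $u_{h,L}\in V_{h,L}$ such that
$$\mathcal A(u_{h,L},v)=\int_\Omega fv\qquad\forall v\in V_{h,L}. \tag{3.1}$$
Since $\mathcal A$ is an inner product, $u_{h,L}$ exists, is unique, and is the best approximation of $u$ in the energy norm. The number $N$ of spanning functions satisfies
$$N\le\dim V_h+C|\mathcal E|\,L^{3\sigma+1}\min\{L,|\log\epsilon|\}\le\dim V_h+C|\mathcal E|\,L^{3\sigma+2}. \tag{3.2}$$
The space does not depend on $\kappa_1$ or $\xi$. We take $M\ge4M_1$, so that no wall patch is retained when cores are used. In that regime the trial functions are built from the centerlines and radii alone, and the shape of the junctions enters only through the domains of integration.

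**Remark 3.2 (Bifurcation conditions).** No junction condition has to be imposed. Testing (3.1) with $\chi_{\mathsf v}1_{\Omega_1}$ gives
$$\int_{\Omega_1}\kappa_1\nabla u_{h,L}\cdot\nabla\chi_{\mathsf v}+\xi\int_\Gamma[u_{h,L}]\chi_{\mathsf v}=\int_{\Omega_1}f_1\chi_{\mathsf v}.$$
So the averaged fluxes through the branches exactly balance leakage and sources. The same identity holds for each $\chi_j$.

## 4. Error analysis

The difficulty is that no estimate may pass through an unweighted norm of $u$ on both sides of the wall, since this would introduce $\kappa_1$, $\xi$ or $\epsilon$. We therefore bound every local error by the local energy. Define the measure
$$\nu(O)=E_O(u)+\sum_{i=1}^2\mu_i^2F_i^2\,|O\cap\Omega_i|,\qquad\text{so that}\quad\nu(\Omega)\le2\mathcal F^2. \tag{4.1}$$

### 4.1. Preliminary lemmas

A Lipschitz cutoff $0\le\zeta\le1$ satisfies $[\zeta w]=\zeta[w]$. Consequently,
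$$\|\zeta w\|_E^2=\mathcal A(w,\zeta^2w)+\int\kappa w^2|\nabla\zeta|^2,\qquad \|\zeta w\|_E^2\le2E_{\{\zeta>0\}}(w)+2\int\kappa w^2|\nabla\zeta|^2. \tag{4.2}$$

Consider a product of intervals of length $\approx1$, possibly with a circle as a further factor. Let $\mathcal I_p$ be the tensor product of Chebyshev–Lobatto interpolation of degree $p$ in the interval variables and Fourier truncation to $|m|\le p$ in the angle. The endpoints are interpolation nodes, so $\mathcal I_p$ commutes with restriction to a face. Let $\Pi_p$ be the $L^2(I)$ projection onto polynomials of degree $p$.

**Lemma 4.1 (Approximation).** If $g$ is Gevrey modulo constants with amplitude $F$, then $\|g-\mathcal I_pg\|_{C^2}\lesssim e^{-bL}F$. If $g$ takes values in a Hilbert space $\mathcal H$ and $\|g^{(n)}\|_{L^2(I;\mathcal H)}\le FH^n(n!)^\sigma$ for all $n\ge1$, then $\|g-\Pi_pg\|_{H^1(I;\mathcal H)}\lesssim e^{-bL}F$.

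*Proof.* Both operators reproduce constants. By Jackson's theorems [23] and their $L^2$ version, applied componentwise, the best approximation of degree $q$ has error $\lesssim F(Cn^\sigma/q)^n$ for $1\le n\le q$. Taking $n$ to be a small multiple of $q^{1/\sigma}$ gives the bound $F\exp(-bq^{1/\sigma})$. The norms of the operators grow at most polynomially in $q$. Now sum the differences between the approximations of degrees $2^{j+1}p$ and $2^jp$, and apply the Markov and Bernstein inequalities. This bounds the derivatives at the cost of powers of the degree, which are absorbed by decreasing $b$. Finally, $p^{1/\sigma}\ge L$. ∎

Next, fix a patch with chart $\Psi$ of size $d$, and set
$$U=u\circ\Psi,\qquad\Sigma=\Psi^{-1}(\Gamma),\qquad\mathcal N^2=d^{-1}\nu(\omega^*).$$
We keep the symbols $\kappa$ and $f$ for their pull-backs. Dividing (2.2) by $d$ gives, for $w$ compactly supported in $Z$,
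$$\hat{\mathcal A}(U,w):=\int_Z\kappa A\nabla U\cdot\nabla w+d\xi\int_\Sigma J_\Sigma[U][w]=\int_Zd^2Jfw. \tag{4.3}$$
Here $\mathsf D=d^{-1}D\Psi$, $J=|\det\mathsf D|$ and $A=J(\mathsf D^T\mathsf D)^{-1}$, while $J_\Sigma\approx1$ is the area factor of $\mathsf D$ on $\Sigma$. The matrix $A$ is Gevrey and uniformly positive definite. The scaled energy is
$$|w|_O^2=\int_O\kappa|\nabla w|^2+d\xi\int_{O\cap\Sigma}[w]^2,\qquad\text{and}\quad|U|_Z\lesssim\mathcal N.$$

The *tangential variables* are $z_1,z_2$ on a box patch and $\tau$ on a tube patch. Translations in these variables preserve $\kappa$ and $\Sigma$, and the tangential derivatives of $J_\Sigma$ obey Gevrey bounds, uniformly in $a$.

We need two bounds on the data. Let $Z^{(i)}=\Psi^{-1}(\Omega_i)$. For compactly supported $w$, the definition of $\mu_i$ and scaling give $\|w\|_{L^2(Z^{(i)})}\lesssim d^{-1}\mu_i|w|_Z$. Also $|Z^{(i)}|\approx d^{-3}|\omega^*\cap\Omega_i|$. Hence, for tangential $\alpha$ with $|\alpha|=n$,
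$$\Big|\int_Z\partial^\alpha(d^2Jf)\,w\Big|\lesssim H^n(n!)^\sigma\,\mathcal N\,|w|_Z. \tag{4.4}$$
If $\omega^*\cap\Omega_i$ contains a ball of radius $\approx d$, a bump function in this ball shows that $\mu_i\gtrsim d\kappa_i^{-1/2}$. Therefore
$$d^2\kappa_i^{-1/2}F_i\lesssim d\mu_iF_i\lesssim\mathcal N. \tag{4.5}$$
This applies to each $\Omega_i$ that meets a box patch, and to the tissue in a tube patch.

**Lemma 4.2 (Tangential regularity).** On every patch, and for every tangential multi-index $\alpha$,
$$|\partial^\alpha U|_{Z_0}\lesssim H^{|\alpha|}(|\alpha|!)^\sigma\mathcal N .$$

*Proof.* Fix $n_0\ge1$. For $0\le n\le n_0$, let
$$Z_{[n]}=\{z\in Z:\operatorname{dist}(z,\partial Z)>n/n_0\},\qquad X_n=\max_{|\alpha|=n}|\partial^\alpha U|_{Z_{[n]}},$$
where the maximum is over tangential $\alpha$. Then $Z_0\subset Z_{[n_0]}$ and $X_0\lesssim\mathcal N$.

Let $w=\partial^\alpha U$ with $|\alpha|=n\ge1$. Differentiate (4.3) and use Leibniz's rule and (4.4). For $\phi$ supported in $Z_{[n-1]}$, this gives $|\hat{\mathcal A}(w,\phi)|\lesssim R_n|\phi|_Z$, where
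$$R_n=H^n(n!)^\sigma\mathcal N+\sum_{j=1}^n\binom njH^j(j!)^\sigma X_{n-j}.$$
Take $\phi=\zeta^2w$, where $\zeta=1$ on $Z_{[n]}$, $\zeta$ is supported in $Z_{[n-1]}$, and $|\nabla\zeta|\le2n_0$. Since $w$ is a first derivative of a tangential derivative of order $n-1$,
$$\int_{Z_{[n-1]}}\kappa w^2\le X_{n-1}^2 .$$
The analogues of (4.2) for $\hat{\mathcal A}$ now give
$$|\zeta w|_Z^2\lesssim R_n\big(|\zeta w|_Z+n_0X_{n-1}\big)+n_0^2X_{n-1}^2 .$$
Hence $X_n\lesssim n_0X_{n-1}+R_n$.

Because $\binom nj(j!)^\sigma\le n_0^{\sigma j}$, the numbers $Y_n=X_n/(Hn_0^\sigma)^n$ satisfy $Y_n\le C(\mathcal N+\sum_{j<n}Y_j)$. Thus $Y_n\lesssim(1+C)^n\mathcal N$. Take $n=n_0$ and use $n^n\le e^nn!$. ∎

### 4.2. Main result and proof outline

Let $\Omega_\infty=\Omega\setminus\overline{\Lambda_{c_0/4}}$. This is a part of the tissue at a fixed distance from the vessels.

**Theorem 4.3.** Assume (A1)–(A5). There are $C,b,\epsilon_0>0$, depending only on $\sigma$, $K$ and $c_0$, with the following property. For all $\epsilon\le\epsilon_0$, all $\kappa_1,\xi>0$, all $L\ge1$ and every space $V_h$, the solutions of (2.2) and (3.1) satisfy
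$$\|u-u_{h,L}\|_E\le C\inf_{w\in V_h}\|u-w\|_{H^1(\Omega_\infty)}+Ce^{-bL}\mathcal F. \tag{4.6}$$
The number of unknowns is at most $\dim V_h+C|\mathcal E|L^{3\sigma+2}$.

*Proof.* The count is (3.2). The local estimates are proved in Section 4.3. Lemmas 4.5 and 4.6 provide $v_j\in\mathbb V_j$ with
$$E_{\omega_j}(u-v_j)+d_j^{-2}\int_{\omega_j}\kappa(u-v_j)^2\lesssim e^{-2bL}\nu(\omega_j^*). \tag{4.7}$$
If cores are used, Lemma 4.8 provides $v_{\mathsf v}\in\mathbb V_{\mathsf v}$ with
$$E_{B(\mathsf v,T)}(u-v_{\mathsf v})+\int\kappa(u-v_{\mathsf v})^2|\nabla\chi_{\mathsf v}|^2\lesssim e^{-2bL}\nu(B(\mathsf v,2c_1)). \tag{4.8}$$
For $w\in V_h$, set $v=\chi_\infty w+\sum_j\chi_jv_j+\sum_{\mathsf v}\chi_{\mathsf v}v_{\mathsf v}\in V_{h,L}$. Then
$$u-v=\chi_\infty(u-w)+\sum_j\chi_j(u-v_j)+\sum_{\mathsf v}\chi_{\mathsf v}(u-v_{\mathsf v}).$$
The supports of these terms have bounded overlap, and so do the sets $\omega_j^*$ and $B(\mathsf v,2c_1)$. By (4.2), (4.7) and (4.8),
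$$\|u-v\|_E^2\lesssim\|u-w\|_{H^1(\Omega_\infty)}^2+e^{-2bL}\nu(\Omega).$$
The result follows from (4.1) and the best approximation property. ∎

The first term in (4.6) is limited only by the outer boundary, as it would be without vessels. We make it explicit for a block of tissue.

**Corollary 4.4 (Error rates).** Assume in addition that $\Omega$ is a rectangular box and that the odd periodic extension of $f_2$ from $\Omega$ is Gevrey with amplitude $F_2$. The latter holds, for instance, if $f_2$ vanishes near $\partial\Omega$. Let $V_h$ consist of continuous tensor product elements of degree $k$ on a shape-regular Cartesian grid with cell diameter $h\le c_0/8$.

(i) For fixed $k$ and $L=\lceil k|\log h|/b\rceil$,
$$\|u-u_{h,L}\|_E\le C_kh^k\mathcal F,\qquad N\le C_k\big(|\Omega|h^{-3}+|\mathcal E|\,|\log h|^{3\sigma+2}\big).$$

(ii) For $h\approx c_0$ and $k=p$,
$$\|u-u_{h,L}\|_E\lesssim\exp\Big(-b\Big(\frac N{|\Omega|+|\mathcal E|}\Big)^{1/(3\sigma+2)}\Big)\mathcal F .$$

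The constants depend only on the structural constants and the shape regularity, and in (i) on $k$.

*Proof.* Cells that meet $\Omega_\infty$ are at distance at least $c_0/8$ from $\Lambda$. Extend $u$ by odd reflection across the faces of $\Omega$, and cover these cells by cubes of size $\approx1$ whose doubles lie in the reflected tissue and have bounded overlap. The proof of Lemma 4.5 applies on these cubes. On a cube that crosses $\partial\Omega$, estimates (4.4) and (4.5) follow from Friedrichs' inequality and $\mu_2\gtrsim1$. So $u$ is Gevrey modulo constants on each cube, and the squares of the amplitudes have sum $\lesssim\mathcal F^2$.

Let $w\in V_h$ be the Chebyshev–Lobatto interpolant of $u$ on the cells that meet $\Omega_\infty$, with all other nodal values zero. Then $\|u-w\|_{H^1(\Omega_\infty)}\le C_kh^k\mathcal F$ in case (i). In case (ii), Lemma 4.1 gives $\|u-w\|_{H^1(\Omega_\infty)}\lesssim e^{-bL}\mathcal F$. Apply Theorem 4.3. ∎

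As $\sigma\downarrow1$, the exponent in (ii) tends to $1/5$, the classical exponent for $hp$ methods in a fixed polyhedron [18].

### 4.3. Proof details

After scaling, (4.7) is the assertion that the reference local space contains a function $v$ with
$$|U-v|_{Z_0}^2+\int_{Z_0}\kappa(U-v)^2\lesssim e^{-2bL}\mathcal N^2. \tag{4.9}$$

**Lemma 4.5 (Box patches).** On a box patch, $\kappa_i^{1/2}U_i$ is Gevrey modulo constants on $Z_0\cap Z^{(i)}$, with amplitude $\lesssim\mathcal N$. On a wall patch, $(d\xi)^{1/2}[U]$ is Gevrey on $Z_0\cap\Sigma$, with amplitude $\lesssim\mathcal N$. Moreover, (4.9) holds.

*Proof.* The bound on the jump follows from Lemma 4.2 and Sobolev's embedding. For $U_i$, we claim that for $n=|\alpha|\ge1$,
$$\kappa_i^{1/2}\|\partial^\alpha U_i\|_{L^2(Z_0\cap Z^{(i)})}\le C_0\,\mathcal N\,H_1^nH_2^{\alpha_3}(n!)^\sigma. \tag{4.10}$$
If $\alpha_3\le1$, this is Lemma 4.2, provided that $C_0$ and $H_1$ are large and $H_2\ge1$. Solving the differential equation for the normal derivative gives
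$$\partial_3^2U_i=\sum_{1\le|\gamma|\le2,\ \gamma_3\le1}c_\gamma\,\partial^\gamma U_i+g_i,\qquad g_i=-\frac{d^2Jf_i}{\kappa_iA_{33}}.$$
The coefficients $c_\gamma$ are Gevrey. By (4.5), $\kappa_i^{1/2}g_i$ is Gevrey with amplitude $\lesssim\mathcal N$.

We argue by induction on $\alpha_3\ge2$. Apply $\partial^{\alpha-2e_3}$ to the equation. Each derivative of $U_i$ on the right has order at least one and normal order at most $\alpha_3-1$. The left side of (4.10) is therefore at most
$$C\sum_{j=0}^{n-2}\binom njH^j(j!)^\sigma\,C_0\mathcal NH_1^{n-j}H_2^{\alpha_3-1}((n-j)!)^\sigma+C\mathcal NH^n(n!)^\sigma .$$
We have $\binom nj(j!)^\sigma((n-j)!)^\sigma\le(n!)^\sigma$. If $H_1\ge2H$, the last display is thus at most $C'/H_2$ times the right side of (4.10), with $C'$ independent of $H_2$. Choosing $H_2\ge C'$ closes the induction. Sobolev's embedding gives the pointwise bounds.

Finally, set $v_i=\mathcal I_pU_i$. On a wall patch, $[v]=\mathcal I_p[U]$. Each term in (4.9) is then bounded by Lemma 4.1, applied to the corresponding weighted function. ∎

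**Lemma 4.6 (Tube patches).** Estimate (4.9) holds on every tube patch.

*Proof.* Let $\mathcal H$ be the space of functions that are $H^1$ on each side of the circle $|y|=a$ in $D_1$, with
$$\|w\|_{\mathcal H}^2=\int_{D_1}\kappa(|\nabla_yw|^2+w^2)+d\xi\int_{|y|=a}[w]^2 .$$
The left side of (4.9) is at most $\|U-v\|_{H^1(I;\mathcal H)}^2$.

*Step 1: the axial variable.* For $n\ge1$, Lemma 4.2 gives
$$\|\partial_\tau^nU\|_{L^2(I;\mathcal H)}\le|\partial_\tau^nU|_{Z_0}+|\partial_\tau^{n-1}U|_{Z_0}\lesssim H^n(n!)^\sigma\mathcal N .$$
Let $P$ be the orthogonal projection of $\mathcal H$ onto $W$, and set $v=\Pi_pPU$. By Lemma 4.1 and the inverse inequality for polynomials,
$$\|U-v\|_{H^1(I;\mathcal H)}\lesssim e^{-bL}\mathcal N+p^2\|U-PU\|_{L^2(I;\mathcal H)} .$$
It therefore suffices to find, for each $\tau\in I$, a function $w^\tau\in W$ such that
$$\int_I\|U(\tau,\cdot)-w^\tau\|_{\mathcal H}^2\,\mathrm d\tau\lesssim e^{-2bL}\mathcal N^2. \tag{4.11}$$

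*Step 2: regularity in a cross-section.* For each positive node $t$ of the radial mesh, define
$$\mathcal N_t(\tau)^2=(td)^{-1}\,\nu\big(\Psi((\tau-t,\tau+t)\times D_{2t})\big).$$
By Fubini's theorem,
$$\int_I\mathcal N_t(\tau)^2\,\mathrm d\tau\le2\mathcal N^2. \tag{4.12}$$

Let $|y|$ belong to the closure of a polynomial element with right endpoint $t$, or let $|y|=t$. Then $\Psi(\tau,y)$ lies in a box patch of size $\approx td$ whose enlargement is contained in the set defining $\mathcal N_t(\tau)$. Indeed, if $\big||y|-a\big|<a/4$, then $t<4a$, and with $\theta=\arg y$ we use the wall chart
$$z\mapsto\Psi\big(\tau+az_1/4,\ a(1+z_3/4)e^{i(\theta+z_2/4)}\big).$$
Otherwise the distance from $y$ to the circle $|y|=a$ is $\gtrsim t$, and we restrict $\Psi$ to a cube.

Lemma 4.5 and the chain rule now give the following. On each polynomial element with right endpoint $t$, the function
$$(\varrho,\theta)\mapsto\kappa_i^{1/2}U_i(\tau,t\varrho e^{i\theta})$$
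is Gevrey modulo constants with amplitude $\lesssim\mathcal N_t(\tau)$. The same is true of $\theta\mapsto U_2(\tau,te^{i\theta})$ at each positive node $t$. Finally, $\theta\mapsto(d\xi a)^{1/2}[U](\tau,ae^{i\theta})$ is Gevrey with amplitude $\lesssim\mathcal N_a(\tau)$.

*Step 3: the polynomial elements and the jump.* On each polynomial element, let $w^\tau=\mathcal I_pU(\tau,\cdot)$ in the variables $(\varrho,\theta)$. On the long element, let $w^\tau$ be the harmonic function whose boundary values are the Fourier truncations of the traces of $U_2(\tau,\cdot)$. On every circle of the mesh, each one-sided trace of $w^\tau$ is then the truncation of the corresponding trace of $U$. At $r=0$, both functions take the same constant value. Hence $w^\tau\in W$.

Let $g=U(\tau,\cdot)-w^\tau$. On a polynomial element, Lemma 4.1 gives $\kappa_i^{1/2}\|g\|_{C^2}\lesssim e^{-bL}\mathcal N_t(\tau)$ in the variables $(\varrho,\theta)$. The Dirichlet integral in two dimensions is scale invariant. On the central element, $g=0$ at $\varrho=0$, so $|\partial_\theta g|\le\varrho\|g\|_{C^2}$. On the other polynomial elements, $\varrho\ge1/4$. Each such element thus contributes $\lesssim e^{-2bL}\mathcal N_t(\tau)^2$ to $\|g\|_{\mathcal H}^2$.

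The jump $[g]$ is the Fourier truncation error of $[U]$. Therefore
$$d\xi\int_{|y|=a}[g]^2\lesssim d\xi a\,\sup|[g]|^2\lesssim e^{-2bL}\mathcal N_a(\tau)^2 .$$

*Step 4: the long element.* Let $\mathcal R=\{a<|y|<r_*\}$, where $r_*=2^{-L}\ge4a$. Let $\mathcal U$ be the harmonic function in $\mathcal R$ with the same boundary values as $U_2(\tau,\cdot)$.

The function $\mathcal U-w^\tau$ is harmonic. Its boundary values, as functions of $\theta$, have $C^1$ norm $\lesssim e^{-bL}(\mathcal N_a+\mathcal N_{r_*})$. Compare it with the function that cuts these values off linearly in the rings $a<r<2a$ and $r_*/2<r<r_*$. Dirichlet's principle and the maximum principle give
$$\|\mathcal U-w^\tau\|_{H^1(\mathcal R)}\lesssim e^{-bL}\big(\mathcal N_a(\tau)+\mathcal N_{r_*}(\tau)\big).$$

It remains to bound $\phi=U_2(\tau,\cdot)-\mathcal U\in H_0^1(\mathcal R)$. Friedrichs' inequality gives $\|\phi\|_{L^2(\mathcal R)}\le r_*\|\nabla_y\phi\|_{L^2(\mathcal R)}$. On the axis $y=0$, the columns of $\mathsf D$ are $\lambda'_{\mathsf e}$, $R_{\mathsf e}n_1$ and $R_{\mathsf e}n_2$, so $A(\tau,0)=\operatorname{diag}(R_{\mathsf e}^2,1,1)$. Write $A\nabla U_2=(q_\tau,q_y)$. Then $|q_y-\nabla_yU_2|\lesssim r_*|\nabla U_2|$ in $\mathcal R$.

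The differential equation is $-\partial_\tau q_\tau-\operatorname{div}_yq_y=d^2Jf_2$. Testing it with $\phi$ on the cross-section yields
$$\|\nabla_y\phi\|_{L^2(\mathcal R)}^2=\int_{\mathcal R}\nabla_yU_2\cdot\nabla_y\phi=\int_{\mathcal R}(d^2Jf_2+\partial_\tau q_\tau)\,\phi-\int_{\mathcal R}(q_y-\nabla_yU_2)\cdot\nabla_y\phi .$$
Consequently,
$$\|\phi\|_{H^1(\mathcal R)}\lesssim2^{-L}\big(d^2F_2+\|\nabla U_2\|_{L^2(\mathcal R)}+\|\partial_\tau\nabla U_2\|_{L^2(\mathcal R)}\big).$$
By (4.5) and Lemma 4.2, the square of the right side has integral $\lesssim4^{-L}\mathcal N^2$ over $I$.

Adding the contributions and using (4.12), we bound the left side of (4.11) by $C\big((L+2)e^{-2bL}+4^{-L}\big)\mathcal N^2$. This proves (4.11), with a smaller $b$. ∎

We turn to the junctions. Fix a vertex $\mathsf v$, and write $B_t=B(\mathsf v,t)$ and $E(t)=E_{B_t}(u)$. The usual hole-filling argument needs a Poincaré inequality in a spherical shell. It fails here, because the vessels meet the shell in several disconnected pieces. The next lemma connects these pieces through the junction and shows that the energy near the junction enters only with the small factor $t/T$.

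**Lemma 4.7 (Comparison function).** There are constants $c_1$ and $M\ge8$, depending only on the structural constants, with the following property. Let $M\epsilon\le T\le c_1$, $2\epsilon\le t\le T/4$ and $S=B_T\setminus\overline{B_{T/2}}$. Then there is $v\in\mathbb V_{\mathsf v}$ such that
$$E_{B_T}(v)+T^{-2}\int_S\kappa(u-v)^2\lesssim G:=E(2T)-E(t)+\frac tT\,E(2T).$$

*Proof.* Parametrize the edges at $\mathsf v$ starting from $\mathsf v$, and in this proof write $U=u\circ\Phi_{\mathsf e}$. If $c_1$ is small, $\Lambda\cap B_{4T}$ consists of initial arcs of these edges. On the relevant range, $\Phi_{\mathsf e}$ is uniformly bi-Lipschitz and
$$0.9\,s-|y|\le|\Phi_{\mathsf e}(s,y)-\mathsf v|\le s+|y| .$$
Let $I_T=(T/3,3T/2)$. Choose a small $\eta_0$, and then $M\ge\max\{4/\eta_0,c_0^{-2}\}$ large. By (A1) and (A2), the sets $\Phi_{\mathsf e}(I_T\times D_{\eta_0T})$ are disjoint and lie in $B_{2T}\setminus B_{T/4}$. Each of them meets $\Omega_1$ only in its own tube, and together they contain $\overline{\Omega_1}\cap\overline S$. The energy of $u$ in $B_{2T}\setminus B_{T/4}$ is at most $G$.

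Fix one edge $\mathsf e_0$ at $\mathsf v$ and let $I'=(2T/3,3T/4)$, so that $\Phi_{\mathsf e_0}(I'\times D_{\eta_0T})\subset S$. Let $\bar u_i$ be the mean of $U_i$ over $I'\times\partial D_\epsilon$ on this edge. Jensen's inequality gives
$$\xi\epsilon T\,|\bar u_1-\bar u_2|^2\lesssim G. \tag{4.13}$$

*The tissue.* For $s\in I_T$, let $m(s)$ be the mean of $U_2(s,\cdot)$ over the ring $\epsilon<|y|<2\epsilon$. Extend $U_2$ to $|y|<\epsilon$ by
$$m(s)+\max\{0,\,2|y|/\epsilon-1\}\,\big(U_2(s,\epsilon^2y/|y|^2)-m(s)\big).$$
By Poincaré's inequality in the ring, this defines an extension $\tilde u\in H^1(S)$ of $u_2$ with $\|\nabla\tilde u\|_{L^2(S)}^2\lesssim G$. Let $u_\infty$ be its mean over $S$. Then
$$\|u_2-u_\infty\|_{L^2(S\cap\Omega_2)}^2\lesssim T^2G. \tag{4.14}$$
For $\eta_0T/2<r<\eta_0T$, the Cauchy–Schwarz inequality gives
$$|U_2(s,\epsilon e^{i\theta})-U_2(s,re^{i\theta})|^2\le\log(T/\epsilon)\int_\epsilon^{\eta_0T}|\partial_\varrho U_2(s,\varrho e^{i\theta})|^2\varrho\,\mathrm d\varrho .$$
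Average over $s\in I'$, $\theta$ and $r$, and use (4.14). This gives
$$|\bar u_2-u_\infty|^2\lesssim T^{-1}\log(T/\epsilon)\,G. \tag{4.15}$$

*The vessels.* Let $s_1=2\epsilon/c_0$. The part $s_1<s<3T/2$ of each tube lies in $\Omega_1\cap B_{2T}$. Let $\hat u_{\mathsf e}(s)$ be the mean of $U_1(s,\cdot)$ over $D_\epsilon$, and let $u_{\mathcal J}$ be the mean of $u_1$ over $\mathcal J_{\mathsf v}$.

The part $s_1<s<s_1+\epsilon$ lies in $\mathcal J_{\mathsf v}$. By (A4), the average $\hat u^0_{\mathsf e}$ of $\hat u_{\mathsf e}$ over this interval satisfies
$$\kappa_1\epsilon^2|\hat u^0_{\mathsf e}-u_{\mathcal J}|^2\lesssim\epsilon E(2T)\le tE(2T).$$
Furthermore, $\epsilon^2|\hat u_{\mathsf e}'(s)|^2\lesssim\int_{D_\epsilon}|\nabla U_1(s,y)|^2\,\mathrm dy$. Integrate $\hat u'_{\mathsf e}$ separately over $s\le2t$ and over $s>2t$. The first part has length at most $2t$, and the second part of the tube lies outside $B_t$. The Cauchy–Schwarz inequality gives, for every edge at $\mathsf v$ and all $s\in I_T$,
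$$\kappa_1\epsilon^2|\hat u_{\mathsf e}(s)-u_{\mathcal J}|^2\lesssim tE(2T)+T\big(E(2T)-E(t)\big)=TG .$$
In each cross-section, the mean of $U_1$ over $\partial D_\epsilon$ differs from $\hat u_{\mathsf e}$ by $\lesssim\|\nabla_yU_1\|_{L^2(D_\epsilon)}$. Hence also $\kappa_1\epsilon^2|\bar u_1-u_{\mathcal J}|^2\lesssim TG$. With Poincaré's inequality in $D_\epsilon$, we conclude that
$$\kappa_1\|u_1-\bar u_1\|_{L^2(S\cap\Omega_1)}^2\lesssim\epsilon^2G+T^2G\lesssim T^2G. \tag{4.16}$$

*The function $v$.* Set $\psi=\log(T/r_\Lambda)/\log(c_0T/\epsilon)$, so that $\psi=1$ on $\Gamma$. Since $|B_T\cap\Lambda_r|\lesssim r^2T$ for $r\le T$, a dyadic summation gives
$$\int_{B_T}\big(|\nabla\psi|^2+T^{-2}\psi^2\big)\lesssim\frac T{\log(T/\epsilon)}. \tag{4.17}$$
Define $v_1=\bar u_1$ and $v_2=u_\infty+(\bar u_2-u_\infty)\psi$. Then $v\in\mathbb V_{\mathsf v}$ and $[v]=\bar u_1-\bar u_2$. The set $\Gamma\cap B_T$ is covered by $\lesssim T/\epsilon$ charts from (A3), so its area is $\lesssim\epsilon T$. Estimates (4.13)–(4.17) now give the claim. ∎

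**Lemma 4.8 (Energy decay at junctions).** There is $\beta>0$, depending only on the structural constants, such that
$$E(t)\lesssim t^\beta\,\nu(B_{2c_1})\qquad\text{for }M\epsilon\le t\le2c_1 .$$
Moreover, (4.8) holds.

*Proof.* Let $\mathcal D(t)=\sum_i\mu_i^2F_i^2|B_t\cap\Omega_i|$. We have $|B_t\cap\Omega_1|\lesssim\epsilon^2t$, $|B_{2c_1}\cap\Omega_1|\gtrsim\epsilon^2$ and $|B_{2c_1}\cap\Omega_2|\gtrsim1$. Therefore $\mathcal D(t)\lesssim t\,\nu(B_{2c_1})$.

Take $t$, $T$ and $v$ as in Lemma 4.7, and let $w=u-v$. Let $\zeta$ be a cutoff that equals $1$ on $B_{T/2}$, vanishes outside $B_T$, and has $|\nabla\zeta|\le2/T$. By (2.2) and the definition of $\mu_i$,
$$\mathcal A(w,\zeta^2w)=\int f\zeta^2w-\mathcal A(v,\zeta^2w)\lesssim\big(\mathcal D(T)+G\big)^{1/2}\|\zeta^2w\|_E .$$
Lemma 4.7 also gives $\int\kappa w^2|\nabla\zeta|^2\lesssim G$. By (4.2), $\|\zeta^2w\|_E\lesssim\|\zeta w\|_E+G^{1/2}$, and then $\|\zeta w\|_E^2\lesssim G+\mathcal D(T)$. Since $u=\zeta w+v$ in $B_t$, we obtain
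$$E(t)\le C_*\Big(E(2T)-E(t)+\frac tT E(2T)+\mathcal D(T)\Big),$$
where $C_*$ does not depend on $t/T$.

Choose $T=\Theta t$ with $\Theta=\max\{4,2C_*\}$, and add $C_*E(t)$ to both sides. For $M\epsilon\le t\le c_1/\Theta$, this gives
$$E(t)\le\vartheta\,E(2\Theta t)+\mathcal D(\Theta t),\qquad\vartheta=\frac{C_*+1/2}{C_*+1}\in\big(\tfrac12,1\big).$$
Iterate $n$ times, where $n\ge0$ is the largest integer with $(2\Theta)^nt\le2c_1$. Then
$$E(t)\lesssim\Big(\vartheta^n+\sum_{j<n}\vartheta^j(2\Theta)^{j-n}\Big)\nu(B_{2c_1})\lesssim\vartheta^n\,\nu(B_{2c_1}).$$
This is the decay estimate, with $\beta=\log(1/\vartheta)/\log(2\Theta)$.

Finally, let $T=c_12^{-L}\ge M\epsilon$ and apply Lemma 4.7 with $t=T/4$. The left side of (4.8) is then $\lesssim E(2T)\lesssim2^{-\beta L}\nu(B_{2c_1})$. ∎

This completes the proof of Theorem 4.3.

## 5. Extension to inflows and to several length scales

Lemmas 4.2, 4.5 and 4.6 are local and scale invariant. They do not require different vessels to have comparable radii or lengths, nor the data to be smooth at the unit scale. This gives the following version of the main result.

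**Theorem 5.1.** Let $\Omega_1\Subset\Omega$ be any smooth open set and let $f\in L^2(\Omega)$. Let $\chi_\infty,\chi_1,\dots,\chi_n$ be a nonnegative Lipschitz partition of unity on $\Omega$ with the following properties.

- $\chi_\infty$ vanishes near $\overline{\Omega_1}$, and $|\nabla\chi_\infty|\lesssim1$.
- Each $\chi_j$ vanishes outside a box or tube patch $\omega_j$ of size $d_j$, and $|\nabla\chi_j|\lesssim1/d_j$. Each tube patch may have its own radius parameter. The sets $\omega_j^*$ have bounded overlap.
- In the chart of patch $j$, the function $f_i$ is Gevrey with amplitude $F_{ij}$.

Let $\mu_{ij}$ be the best constant in $\|v\|_{L^2(\Omega_i)}\le\mu_{ij}\|v\|_E$ for $v\in V$ compactly supported in $\omega_j^*$. Then the Galerkin solution in $\chi_\infty V_h+\sum_j\chi_j\mathbb V_j$ satisfies
$$\|u-u_{h,L}\|_E^2\lesssim\inf_{w\in V_h}\|u-w\|^2_{H^1(\{\chi_\infty>0\})}+e^{-2bL}\Big(\|u\|_E^2+\sum_{i,j}\mu_{ij}^2F_{ij}^2|\omega_j^*\cap\Omega_i|\Big),$$
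and $N\le\dim V_h+CnL^{3\sigma+1}$. The constants depend only on the Gevrey, gradient and overlap bounds.

*Proof.* On patch $j$, define $\nu$ with $\mu_{ij},F_{ij}$ in place of $\mu_i,F_i$. The data enter Lemmas 4.2, 4.5 and 4.6 only through (4.4) and (4.5), applied on the patch or on boxes inside $\omega_j^*$. These two estimates use only test functions supported in $\omega_j^*$, so they remain valid. Hence (4.7) holds, and we conclude as in Theorem 4.3. ∎

In perfusion problems, the flow is usually driven through the ends of the network. In that case the estimate becomes a bound on the relative error.

**Corollary 5.2 (Prescribed inflows).** Assume (A1)–(A3). Let $f_2=0$ and
$$f_1(x)=\sum_{\mathsf v\in\mathcal V}Q_{\mathsf v}\,\epsilon^{-3}\phi_{\mathsf v}\big((x-\mathsf v)/\epsilon\big),\qquad Q_{\mathsf v}\in\mathbb R .$$
Suppose that each $\phi_{\mathsf v}$ is Gevrey and supported in $B(0,3/c_0)$, and that $\phi_{\mathsf v}((x-\mathsf v)/\epsilon)\ge c_0$ on some ball of radius $c_0\epsilon$ in $\Omega_1$. Then the method of Section 3, used without cores, satisfies
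$$\|u-u_{h,L}\|_E\lesssim\inf_{w\in V_h}\|u-w\|_{H^1(\Omega_\infty)}+e^{-bL}\|u\|_E,$$
with $N\le\dim V_h+C|\mathcal E|L^{3\sigma+1}|\log\epsilon|$.

*Proof.* Only boundedly many sets $\omega_j^*$ meet the source at a given vertex $\mathsf v$, and they have $d_j\approx\epsilon$. On these patches $F_{1j}\lesssim|Q_{\mathsf v}|\epsilon^{-3}$. Friedrichs' inequality in a tangential variable gives $\mu_{1j}\lesssim\epsilon\kappa_1^{-1/2}$. The data term in Theorem 5.1 is thus $\lesssim(\kappa_1\epsilon)^{-1}\sum_{\mathsf v}Q_{\mathsf v}^2$.

Now test (2.2) with $v=\sum_{\mathsf v}Q_{\mathsf v}\zeta_{\mathsf v}$, where $\zeta_{\mathsf v}$ is a nonnegative bump of height one in the given ball. Then $\int fv\gtrsim\sum_{\mathsf v}Q_{\mathsf v}^2$ and $\|v\|_E^2\lesssim\kappa_1\epsilon\sum_{\mathsf v}Q_{\mathsf v}^2$. Hence $\|u\|_E^2\gtrsim(\kappa_1\epsilon)^{-1}\sum_{\mathsf v}Q_{\mathsf v}^2$, which absorbs the data term. ∎

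## 6. Conclusions

The fully resolved diffusion problem on a branching network of thin vessels can be approximated to any accuracy $\delta$ with a number of unknowns per vessel that is polylogarithmic in $1/\delta$. For smooth distributed sources, this number and the error constants are independent of the radius, the permeability and the contrast. Sources concentrated at the scale of the radius cost a factor $|\log\epsilon|$. Neither the modelling error of 3D–1D systems nor their low convergence rate is therefore a necessary price for an ambient mesh that ignores the vessels.

Our theorems concern the Galerkin solution with exact integration, and they count unknowns. We have not analyzed quadrature, conditioning or solver cost, and we report no computations. Time-dependent transport, advection and walls with sharp creases are not covered.
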